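\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\renewcommand{\thesection}{\S\,\arabic{section}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\newcommand{\LL}{\mathbb L}
\newcommand{\St}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title[Controlled structure sets over compacta]{Controlled structure sets over arbitrary compacta and the Postnikov filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a closed oriented topological $n$-manifold, $n\ge5$, and $p:K\to B$ a $UV^1$-map. Hegenbarth and Repov\v s identified the controlled structure set of $p$ with $H^+_{n+1}(B,K,\LL)$ when $B$ is a finite-dimensional ANR. We allow $B$ to be any compact metric space and identify the whole inverse system of $\eps$-structure sets with the \v Cech system of these groups. We then describe the homotopy equivalences which come from the $k$-th Postnikov stage of $K$. For $2k+3\le n$ they are exactly those controlled by $UV^k$-maps, and this fails for $n=2k+2$. For every fundamental group the resulting filtration is constant from $k=n$ on. For $n\ge6$ its last term consists exactly of the homotopy equivalences realized by cell-like maps. In particular, the Dranishnikov--Ferry--Weinberger classification of these extends to dimension six.
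\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a closed connected oriented topological manifold of dimension $n\ge5$, with fundamental group $\pi$ and simple structure set $\St(K)$. Let $p:K\to B$ be a map to a compact metric space. A map $f:M\to K$ from a closed $n$-manifold is an \emph{$\eps$-equivalence over $B$} if there are a map $g$ and homotopies $fg\simeq1$, $gf\simeq1$ whose tracks have diameter $<\eps$ in $B$. Two such maps $f,f'$ are \emph{$\eps$-related} if $f$ is $\eps$-homotopic over $B$ to $f'h$ for some homeomorphism $h$. Let $\St_\eps(p)$ be the set of $\eps$-equivalences modulo the equivalence relation so generated, and $\St_{\eps,\delta}(p)$ the image of $\St_\delta(p)\to\St_\eps(p)$. An element of $\St(K)$ is \emph{controlled by $p$} if for every $\eps>0$ it contains an $\eps$-equivalence.

Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$, with homotopy groups $L_j$, and $\LL^+$ its $1$-connective cover. For a map $K\to X$, the group $H^+_{n+1}(X,K,\LL)$ consists of the classes in $H_{n+1}(X,K,\LL)$ whose boundary lies in
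\[[K,G/TOP]=H_n(K,\LL^+)\subset H_n(K,\LL).\]
A homotopy factorization of $K\to B\pi$ through $X$ determines a homomorphism $b:H^+_{n+1}(X,K,\LL)\to\St(K)$ (see \S\,2).

Suppose that $p$ is $UV^1$ and $B$ is a finite-dimensional compact ANR. Using the controlled surgery sequence of \cite{PQR} (cf.\ also \cite{Fer}), Hegenbarth and Repov\v s \cite{HeRe} lifted $b$ to a bijection $a:H^+_{n+1}(B,K,\LL)\to\St_{\eps,\delta}(p)$ for suitable $\eps,\delta$. The stability theorems behind this result need a polyhedral or ANR control space (cf.\ \cite{PeYa}). For other compacta there are the bounded and continuously controlled theories of \cite{FePe} and \cite{DFW}. These concern families of structures whose size tends to zero, and do not describe the equivalences of a given size. Our first result describes them, with no hypothesis on $B$.

Write $B$ as an inverse limit of finite polyhedra $P_i$. Up to pro-isomorphism, the system $\{H^+_{n+1}(P_i,K,\LL)\}$ depends only on $p$. Denote its limit by $\check H^+_{n+1}(B,K,\LL)$.

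\begin{theorem}
Let $p:K\to B$ be a $UV^1$-map onto a compact metric space. There is an isomorphism of pro-sets
\[s:\{\St_\eps(p)\}_{\eps>0}\longrightarrow\{H^+_{n+1}(P_i,K,\LL)\}_i\]
such that $\partial s$ is the normal invariant and $bs$ forgets the control. Its inverse induces a bijection $a:\check H^+_{n+1}(B,K,\LL)\to\varprojlim\St_\eps(p)$.
\end{theorem}

This tells us exactly when the conclusion of \cite{HeRe} holds.

\begin{corollary}
The map $\check H^+_{n+1}(B,K,\LL)\to\St_{\eps,\delta}(p)$ is bijective for all small $\eps$, and all $\delta$ small in terms of $\eps$, if and only if $\{H^+_{n+1}(P_i,K,\LL)\}$ is pro-isomorphic to a constant system. This is so whenever $B$ has the shape of a finite polyhedron, in particular for every compact ANR.
\end{corollary}

Examples in \S\,4 show that the system need not be stable, and that $UV^1$ cannot be weakened to $UV^0$, even for maps which are bijective on $\pi_1$.

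Let $E_k$ be the $k$-th Postnikov stage of $K$, built from $K$ with cells of dimension $\ge k+2$, so that $E_1=B\pi$. The subgroups
\[F^k(K)=b\bigl(H^+_{n+1}(E_k,K,\LL)\bigr)\]
form a decreasing filtration in $\St(K)$. The case $k=1$ was treated in \cite{HeRe}, where it was asked which homotopy equivalences arise from the higher stages.

\begin{theorem}
For $k\ge1$ and $x\in\St(K)$ the following are equivalent:
\begin{enumerate}
\item[(I)] $x\in F^k(K)$;
\item[(II)] $x$ is controlled by a map $K\to B$, with $B$ compact metric, through which the inclusion $K\subset E_k$ factors up to homotopy;
\item[(III)] $x$ is controlled by a $(k+1)$-connected $UV^1$-map onto a finite polyhedron.
\end{enumerate}
If $2k+3\le n$, they are also equivalent to:
\begin{enumerate}
\item[(IV)] $x$ is controlled by a $UV^k$-map onto a compact metric space.
\end{enumerate}
For every $k\ge2$ there is a manifold of dimension $2k+2$ for which {\rm(I)} does not imply {\rm(IV)}.
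\end{theorem}

Finally we determine where the filtration ends. Let $\St^{CE}(K)$ be the set of classes of those $f:M\to K$ for which there are cell-like maps $q:M\to B$ and $p:K\to B$ with $pf\simeq q$. Let $T(K)$ be the image under $b$ of the odd torsion subgroup of $H_{n+1}(E_2,K,\LL)$. Dranishnikov, Ferry and Weinberger \cite{DFW} proved that $\St^{CE}(K)=T(K)$ for $n\ge7$. (An early version of that paper announced $n>5$. The final one needs $n\ge7$ in order to embed a $3$-dimensional compactum.)

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(I)] $F^k(K)=T(K)$ for all $k\ge n$. If $\pi$ is finite of odd order, this holds for all $k\ge n-2$. It fails for $k=n-3$ and $K=S^2\times S^{n-2}$.
\item[(II)] $\St^{CE}(K)\subset T(K)$, with equality if $n\ge6$.
\end{enumerate}
\end{theorem}

Thus, for $n\ge6$, a homotopy equivalence is realized by cell-like maps if and only if it is controlled by an $(n+1)$-connected map to a finite polyhedron. We do not decide whether equality holds in (II) for $n=5$, nor whether the bound $n-2$ in (I) is valid for every $\pi$.

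In \S\,2 we state the results of controlled topology which we use. In \S\,3 we define $s$, for an arbitrary control map to an ENR, as a surgery obstruction over the mapping cone. Theorems 1 and 2 are proved in \S\,4 and \S\,5, and the two parts of Theorem 3 in \S\,6 and \S\,7.

\section{Controlled surgery obstructions}

All ENRs are compact and carry a metric. The letter $C$ denotes constants depending only on $n$ and $k$. A \emph{fine} equivalence is a $\delta$-equivalence with $\delta$ sufficiently small in terms of the spaces and maps already fixed.

We use the algebraic $\LL$-cycles of \cite[\S\S\,12--14]{Ran}. Over an ENR they are taken on a homotopy equivalent polyhedron. Pieces of negative dimension can be avoided by applying periodicity a fixed number of times. The group $\St(K)$ is the preimage of $H_n(K,\LL^+)$ in the periodic structure group $\mathbb S_{n+1}(K)$ of the sequence
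\[H_{n+1}(K,\LL)\to L^s_{n+1}(\Z\pi)\to\mathbb S_{n+1}(K)\to H_n(K,\LL)\]
(cf.\ \cite[\S\S\,18, 25]{Ran}). Given a factorization $K\to X\to B\pi$, the assembly map $X_+\wedge\LL\to\LL^s(\Z\pi)$ induces a map of the cofibres of $K_+\wedge\LL$. This is $b:H_{n+1}(X,K,\LL)\to\mathbb S_{n+1}(K)$, and it takes $H^+_{n+1}$ into $\St(K)$. Torsion classes lie in $H^+_{n+1}$, since $H_n(K,\LL)/H_n(K,\LL^+)\cong\Z$. We write $\omega$ for the map $H_{n+1}(X,\LL)\to H_{n+1}(X,K,\LL)$ and $\eta$ for the normal invariant.

\smallskip\noindent\textbf{(A) Stability} (\cite{PQR}, \cite[\S\,8]{RanYa}, \cite{PeYa}). Let $Z$ be an ENR. Consider the group of $m$-dimensional quadratic Poincar\'e complexes of free $\Z$-modules over $Z$ of radius $<\delta$, modulo cobordisms of radius $<\eps$. If $\eps$ is small, and $\delta$ is small in terms of $\eps$, then gluing the pieces of a finely subdivided cycle defines an isomorphism from $H_m(Z,\LL)$ onto this group.

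\smallskip
By a \emph{problem over $Z$} we mean a degree one normal map $F:W\to V$ of compact oriented $m$-manifolds, with a reference map $V\to Z$, such that $\partial F$ is a fine equivalence over $Z$. Its quadratic kernel is a Poincar\'e pair of arbitrarily small radius whose boundary has a small contraction. By (A) it defines a class $\sigma_Z(F)\in H_m(Z,\LL)$. No connectivity of $V\to Z$ is needed here.

The usual properties of kernels give the following rules. The class $\sigma_Z(F)$ is natural in $Z$ and additive under gluing along boundary components. It vanishes if $F$ is a fine equivalence, and is unchanged when $F$ is followed by a fine equivalence. It is invariant under normal cobordisms and homotopies of the reference map which are constant on the boundary. If $\partial F$ is a homeomorphism, it is the image of $\eta(F)\in H_m(V,\LL)$.

A surjection is $UV^k$ if every neighbourhood $U$ of a fibre contains a neighbourhood $U'$ of that fibre such that all maps $S^j\to U'$, $j\le k$, are null-homotopic in $U$.

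\smallskip\noindent\textbf{(B) Surgery and realization} (\cite{PQR}, \cite{Fer}). Given an ENR $Z$, $m\ge5$ and a small $\eps>0$, there is $\delta>0$ with the following properties.

If $V\to Z$ is $UV^1$, $\partial F$ is a $\delta$-equivalence and $\sigma_Z(F)=0$, then $F$ is normally cobordant rel boundary to an $\eps$-equivalence.

If $m=n$, $K\to Z$ is $UV^1$ and $f:M\to K$ is a $\delta$-equivalence, then each class in $H_{n+1}(Z,\LL)$ is $\sigma_Z(F)$ for a normal cobordism $F:W\to K\times I$ from $f$ to an $\eps$-equivalence.

\smallskip
Let $\phi:X\to Y$ be a map to a metric space. A map $q:V\to X$ is $UV^k(\theta)$ \emph{over $Y$} if the following holds for every polyhedral pair $(R,R_0)$ with $\dim R\le k+1$. Any lift over $R_0$ of a map $\alpha:R\to X$ extends to $\bar\alpha:R\to V$, with $q\bar\alpha$ $\theta$-homotopic to $\alpha$ over $Y$, rel $R_0$. A map $\theta$-homotopic to such a map is $UV^k(C\theta)$.

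\smallskip\noindent\textbf{(C) The controlled Bestvina--Walsh theorem} (\cite{BFM}). Let $V$ be a compact connected manifold of dimension $\ge2k+3$ and $X$ a connected finite polyhedron. A map $V\to X$ which is $UV^k(\theta)$ over $Y$ is $C\theta$-homotopic over $Y$, rel $\partial V$, to a $UV^k$-map. The constant depends only on $k$.

The same then holds for an ENR $X$: replace $X$ by a polyhedral mapping cylinder neighbourhood \cite[\S\,3]{Qui}, and compose with its cell-like retraction.

\smallskip\noindent\textbf{(D) The thin $h$-cobordism theorem} (\cite[\S\,2]{Qui}). Let $B$ be a compact, locally $1$-connected metric space and $\eps>0$. There is $\delta>0$ such that an $(n+1)$-dimensional $(\delta,h)$-cobordism $W$ over $B$ has an $\eps$-product structure, provided that relative $2$-complexes lift through $W\to B$ to within $\delta$.

\section{The map $s:\St_\delta(p)\to H^+_{n+1}(X,K,\LL)$}

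Here $p:K\to X$ is any map to an ENR. Its mapping cone $Z$, with vertex $v$, is an ENR. Let $\kappa:K\times I\to Z$ be the canonical map, running from $v$ at time $0$ to $p$ at time $1$. If $f:M\to K$ is a fine equivalence over $X$, then $f\times I$ with reference map $\kappa$ is a problem over $Z$: at time $0$ all tracks have diameter zero. We define
\[s(f)=s_p(f)=\text{the image of }\sigma_Z(f\times I)\text{ in }H_{n+1}(Z,v,\LL)=H_{n+1}(X,K,\LL).\]

\begin{lemma}\label{basic}
Let $f,f'$ be fine equivalences over $X$.
\begin{enumerate}
\item[(I)] $\partial s(f)=\eta(f)$. In particular $s(f)\in H^+_{n+1}(X,K,\LL)$.
\item[(II)] If $F:W\to K\times I$ is a normal cobordism from $f$ to $f'$, then $s(f')-s(f)=\omega\sigma_X(F)$. In particular $s$ is defined on $\St_\delta(p)$ for small $\delta$.
\item[(III)] Given a factorization $K\to X\to B\pi$, the map $f$ is simple and $bs(f)=[f]$.
\end{enumerate}
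\end{lemma}

\begin{proof}
(I) Let $c$ be the cycle on $K$ obtained by cutting up the kernel of $f$. It represents $\eta(f)$. Collapse $X$, so that $Z$ becomes the suspension of $K$. There the kernel of $f\times I$ is glued from the cycle $c\times I$. Its class in $H_{n+1}(\Sigma K,S^0,\LL)=H_n(K,\LL)$ is $[c]$.

(II) Give $F$ the reference map $\kappa$, and assume that $F$ is a product near both ends. By a homotopy rel boundary we can traverse the cone in the first collar and map the rest by $p$. This gives the class $s(f)+\omega\sigma_X(F)$. We can also traverse the cone in the last collar and map the rest to $v$, which gives $s(f')$. For the last assertion, note that a $\delta$-homotopy between $\delta$-equivalences is a normal cobordism which is a $C\delta$-equivalence.

(III) The torsion of a fine equivalence vanishes in $Wh(\pi_1X)$ \cite{Cha}, hence in $Wh(\pi)$. By (I) we can represent $s(f)$ by a relative cycle $(w,c)$, where $w$ is a null-cobordism of $p_*c$ over $X$. The complex glued from $p_*c$ has a small contraction. So the complex glued from $w$ is Poincar\'e of small radius, and by (A) it has a class $z\in H_{n+1}(X,\LL)$.

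The cycle $(c\times I)\cup w$ on $Z$ represents $s(f)$ in $H_{n+1}(Z,v,\LL)$. Gluing it and using additivity gives $s(f)=s(f)+\omega z$. Hence $\omega z=0$.

Both $[f]$ and $bs(f)$ are represented in $\mathbb S_{n+1}(K)$ by $c$ together with a null-cobordism of its assembly over $\Z\pi$. For $[f]$ this is the contraction \cite[\S\,18]{Ran}, and for $bs(f)$ it is the assembly of $w$. Their difference is therefore the image of the assembly of $z$ under $L^s_{n+1}(\Z\pi)\to\mathbb S_{n+1}(K)$. This is $b\omega z=0$.
\end{proof}

Let $q:K\to X'$ be another map. A map $g:X'\to X$ and a homotopy $h$ from $gq$ to $p$ induce $(g,h)_*:H_{n+1}(X',K,\LL)\to H_{n+1}(X,K,\LL)$.

\begin{lemma}\label{natural}
There is $\delta>0$, depending only on $p$, with the following property. If $X'$ is an ENR and $h$ is a $\delta$-homotopy, then $s_p(f)=(g,h)_*s_q(f)$ for all sufficiently fine equivalences $f$ over $X'$.
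\end{lemma}

\begin{proof}
The pair $(g,h)$ gives a map of mapping cones. By naturality, $(g,h)_*s_q(f)$ is the class of $f\times[0,2]$, where the reference map is $\kappa$ followed by the reverse of $h$. The first half contributes $s_p(f)$. The second half is a $C\delta$-equivalence over $X$, and contributes zero.
\end{proof}

\begin{lemma}\label{onto}
If $p:K\to X$ is $UV^1$, then each $y\in H^+_{n+1}(X,K,\LL)$ equals $s(f)$ for arbitrarily fine equivalences $f$.
\end{lemma}

\begin{proof}
The class $\partial y$ is a normal invariant which vanishes in $H_n(X,\LL)$. By (B) it equals $\eta(f_0)$ for arbitrarily fine $f_0$. Then $y-s(f_0)=\omega z$ for some $z$. Realize $z$ by a normal cobordism starting at $f_0$, and apply Lemma \ref{basic}(II).
\end{proof}

\section{Proof of Theorem 1}

The assertions do not depend on the metric of $B$. Embed $B$ in the Hilbert cube $Q$, with metric $\sum2^{-r}|x_r-y_r|$. Choose $r_1<r_2<\cdots$ and let $\rho_i:Q\to I^{r_i}\subset Q$ be the projections. We may take the $P_i$ to be connected polyhedra in $I^{r_i}$ such that the sets $N_i=\rho_i^{-1}(P_i)$ form a decreasing neighbourhood basis of $B$. The bonding maps are $\rho_i|P_j$. Put
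\[p_i=\rho_ip,\qquad G_i=H^+_{n+1}(P_i,K,\LL),\qquad s_i=s_{p_i}.\]
By \S\,3 the maps $s_i$ form a morphism of pro-sets.

The maps $p_i$ need not be $UV^1$, even at the scale required in (B). We therefore replace $P_i$ by spaces to which (C) applies.

We use the lifting property of a $UV^k$-map $p$, which is proved by induction over skeleta (cf.\ \cite{Lac}).

\smallskip\noindent\textbf{(L)} For each $\theta>0$ there is $\mu\in(0,\theta)$ with the following property. Let $(R,R_0)$ be a finite polyhedral pair with $\dim R\le k+1$, and let $\alpha:R\to Q$ have image within $\mu$ of $B$. Then each $\alpha_0:R_0\to K$ with $d(p\alpha_0,\alpha|R_0)<\mu$ extends to $\bar\alpha:R\to K$ with $d(p\bar\alpha,\alpha)<\theta$.

\smallskip
Recall also that the image of $K$ under a $UV^1$-map is locally $1$-connected \cite{Lac}.

\begin{lemma}\label{model}
Let $p$ be $UV^k$ and $\theta>0$. For every sufficiently large $j$ there are an ENR $X$, obtained from $K$ by attaching finitely many cells of dimension $\ge k+2$, and maps $g:P_j\to X$, $\phi:X\to Q$, such that:
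\begin{enumerate}
\item[(I)] $\phi|K=p$, the image of $\phi$ is within $2\theta$ of $B$, and $\phi g$ is within $\theta$ of the inclusion;
\item[(II)] $gp_j$ is $2\theta$-homotopic over $Q$ to the inclusion $K\subset X$;
\item[(III)] $gp_j$ is $UV^k(C\theta)$ over $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu$ from (L), and $j$ so large that $P_j$ is within $\mu$ of $B$ and $d(p,p_j)<\mu/2$. Embed $K$ in a cube $I^N$, and identify it with the graph $\{(p_jx,x)\}$ in $A=P_j\times I^N$. Let $\alpha:A\to P_j\subset Q$ be the projection.

Triangulate $A$ so finely that the $\alpha$-images of simplices have diameter $<\theta$, and that the union $K'$ of the simplices meeting $K$ has a retraction $r:K'\to K$ with $d(pr,\alpha|K')<\mu$. This is possible since $K$ is an ANR. By (L), $r$ extends over $K'\cup A^{(k+1)}$ with $pr$ within $\theta$ of $\alpha$.

Put $X=A\cup_rK$. Its cells are the simplices of dimension $\ge k+2$ not in $K'$. By convexity, $pr$ extends to a map $A\to Q$ within $\theta$ of $\alpha$, and this induces $\phi$. Let $g$ be the composite $P_j\times0\subset A\to X$. Then (I) holds, and the homotopy $(p_jx,tx)$ gives (II).

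A map of a $(k+1)$-complex into $X$ can be pushed into $K$, rel the preimage of $K$, by clearing the open cells in order of decreasing dimension. Each track stays in the image of one closed simplex. So $K\subset X$ is $UV^k(3\theta)$ over $Q$, and (III) follows from (II).
\end{proof}

Now let $k=1$. The map $K\to B\pi$ extends over $X$, so it factors up to homotopy through $P_j$. After renumbering, we fix a factorization through $P_1$. It defines $b$ on all $G_i$, and Lemma \ref{basic} gives the assertions about $\partial s$ and $bs$. It remains to prove the following two lemmas.

\begin{lemma}\label{surj}
For every $i$ and every small $\delta>0$ there is $j\ge i$ such that each element of the image of $G_j\to G_i$ is $s_i(f)$ for a $\delta$-equivalence $f$ over $B$.
\end{lemma}

\begin{proof}
Take $\theta$ small in terms of $\delta$, $N_i$ and the constant of Lemma \ref{natural} for $p_i$. Apply Lemma \ref{model} with $j\ge i$. By (C) there is a $C\theta$-homotopy $h$ over $Q$ from $gp_j$ to a $UV^1$-map $q:K\to X$.

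Given $y\in G_j$, Lemma \ref{onto} provides arbitrarily fine equivalences $f$ for $q$ with $s_q(f)=(g,h)_*y$. Since $d(\phi q,p)<C\theta$, we may assume that $f$ is a $\delta$-equivalence over $B$.

The image of $\phi$ lies in $N_i$, and so does the linear homotopy from $\phi g$ to the inclusion. The reverse of $h$ and this linear homotopy give a $C\theta$-homotopy
\[h':\ \rho_i\phi q\simeq\rho_i\phi gp_j\simeq\rho_ip_j=p_i .\]
By Lemma \ref{natural}, $s_i(f)=(\rho_i\phi,h')_*(g,h)_*y$. In this composite the two copies of $h$ cancel, and the linear homotopy is defined on all of $P_j$. So the composite is the bonding map.
\end{proof}

\begin{lemma}\label{inj}
For every $\eps>0$ there are $j$ and $\delta>0$ such that any two $\delta$-equivalences $f:M\to K$ and $f':M'\to K$ over $B$ with $s_j(f)=s_j(f')$ are $\eps$-related.
\end{lemma}

\begin{proof}
Take $\theta$ small in terms of the constant which (D) gives for $B$ and $\eps$. Choose $j,X,g,\phi$ by Lemma \ref{model}. By (C), the map $(x,t)\mapsto gp_jx$ is $C\theta$-homotopic over $Q$, rel boundary, to a $UV^1$-map $q:K\times I\to X$. We choose $\delta$ small in terms of all these data.

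By Lemma \ref{basic}(I) there is a normal cobordism $F:W\to K\times I$ from $f$ to $f'$. By part (II) of that lemma, $\sigma_{P_j}(F)=p_{j*}z$ for some $z\in H_{n+1}(K,\LL)$. For dimensional reasons
\[H_{n+1}(M,\LL)=H_{n+1}(M,\LL^+)=[M\times I,\partial;G/TOP].\]
So $-f_*^{-1}z$ is the normal invariant of a normal map $F_0:W_0\to M\times I$ which is the identity on the boundary. After gluing $(f\times I)F_0$ to $F$ we have $\sigma_{P_j}(F)=0$.

It follows that $\sigma_X(F)=0$ for the reference map $q$. By (B) we can do surgery rel boundary to obtain $F':W'\to K\times I$ which is so fine an equivalence over $X$ that it is a $\theta$-equivalence with respect to $\phi q$.

The map $\phi q$ is within $C\theta$ of the $UV^1$-map $K\times I\to K\to B$. Hence $F'$ is a $C\theta$-equivalence over $B$, as are $f$ and $f'$. Thus $W'$ is a $(C\theta,h)$-cobordism over $B$, and relative $2$-complexes lift through $W'\to B$ to within $C\theta$. By (D), $W'$ has an $\eps$-product structure. Composing it with $W'\to K\times I\to K$ shows that $f$ and $f'$ are $\eps$-related.
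\end{proof}

Given $\eps$, choose an index $i$ and $\delta\le\eps$ by Lemma \ref{inj}, and then $j$ by Lemma \ref{surj}. Send $y\in G_j$ to the class in $\St_\eps(p)$ of any $\delta$-equivalence $f$ for which $s_i(f)$ is the image of $y$. These maps are well defined and form a pro-inverse of $s$. This proves Theorem 1.

For the Corollary, note that $\{\St_\eps(p)\}$ is pro-isomorphic to a constant system exactly when its limit maps bijectively to $\St_{\eps,\delta}(p)$ for $\eps,\delta$ as stated. In that case a single $s_i$ determines each later one on sufficiently fine equivalences. By Lemma \ref{inj}, being $\eps$-related is then itself an equivalence relation on $\delta$-equivalences, so our $\St_{\eps,\delta}(p)$ agrees with that of \cite{PQR}. Lemma \ref{basic} identifies the controlled surgery sequence with the homology sequence of $p$.

\begin{remarks}
(I) Take a sequence of disjoint balls in a chart of $K$, converging to a point, and a standard $(n-2)$-sphere in each. Collapsing each sphere to a point gives a $UV^1$-map $p:K\to B$. The space $B$ is the inverse limit of the ENRs $B_r$ obtained by also collapsing a ball around all but the first $r$ spheres. We have
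\[H^+_{n+1}(B_r,K,\LL)=\tilde H_n(S^{n-2},\LL)^r=(\Z/2)^r,\]
and the bonding maps are the projections. So $\varprojlim\St_\eps(p)$ is uncountable, while $\St_{\eps,\delta}(p)$ is finite for small $\delta$.

(II) Let $p:K\to B$ collapse the core of a copy of $T^2\times\mathbb R^{n-2}$ lying in a ball. This is a $UV^0$-map onto an ENR, bijective on $\pi_1$, and
\[H^+_{n+1}(B,K,\LL)=L_{n-1}\oplus L_{n-1}\oplus L_{n-2}\ne0.\]
By the local form of the $\alpha$-approximation theorem \cite{ChFe}, a small homotopy makes a fine equivalence a homeomorphism over the complement of a thin tube $T^2\times D^{n-2}$. The structure set of this tube rel boundary is trivial. Hence $\{\St_\eps(p)\}$ is pro-trivial, and Theorem 1 fails for $p$.
\end{remarks}

\section{Proof of Theorem 2}

Suppose $x=b(y)$ with $y\in H^+_{n+1}(E_k,K,\LL)$. Then $y$ is carried by a space $X\subset E_k$ consisting of $K$ and finitely many cells. Replace $X$ by a homotopy equivalent finite polyhedron. The map $K\to X$ is $(k+1)$-connected. By (C), with $Y$ a point, it is homotopic to a $UV^1$-map, and to a $UV^k$-map if $2k+3\le n$. By Lemmas \ref{onto} and \ref{basic}(III), this map controls $x$. So (I) implies (III), and implies (IV) in the stated range.

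Condition (III) implies (II) by obstruction theory. Condition (IV) implies (II) for every $k$, because $K\subset E_k$ extends over the space $X$ of Lemma \ref{model}.

Assume (II), with maps $p:K\to B$ and $e:B\to E_k$. Choose an ENR $X\subset E_k$ containing $e(B)$ and the homotopy from $ep$ to the inclusion. Then $x$ contains an equivalence $f$ which is fine for $ep:K\to X$. So $x=bs_{ep}(f)\in F^k(K)$.

\smallskip
It remains to give the example. Here and in \S\,6 we use that $\LL$ localized at $2$ is a sum of Eilenberg--MacLane spectra \cite{TaWi}. This gives natural decompositions
\begin{equation}\label{split}
H_m(-,\LL)\otimes\Z_{(2)}=\bigoplus_jH_j(-;L_{m-j}\otimes\Z_{(2)}).
\end{equation}

Let $n=2k+2$ and let $\mathbb T$ be the torus of dimension $n+1$. Embed the $(k+1)$-skeleton of a triangulation of $\mathbb T$ in $\mathbb R^{n+1}$, and let $K$ be the boundary of a smooth regular neighbourhood. By general position $K\to\mathbb T$ is $(k+1)$-connected, so $E_k\simeq\mathbb T=B\pi$. The assembly map for free abelian groups is an isomorphism, so $b$ is injective on $H_{n+1}(\mathbb T,K,\LL)$. Choose $z\in H_{n+1}(\mathbb T,\LL)$ whose component with $j=n+1$ is odd, and put $x=b\omega z\in F^k(K)$.

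Suppose that a $UV^k$-map $p:K\to B$ controls $x$. Since $\eta(x)=0$, Lemma \ref{basic} gives for every $i$ a class $z_i\in H_{n+1}(P_i,\LL)$ with $b\omega z_i=x$. Its image in $H_{n+1}(\mathbb T,\LL)$ differs from $z$ by a class coming from $K$. From now on we use coefficients $\Z/2$. By \eqref{split}, some class in $H_{n+1}(P_i)$ maps to $[\mathbb T]$. By Thom's theorem it is represented by a closed smooth manifold $R\to P_i$.

We contradict this by a homological van Kampen argument, in the manner of \cite{GPPTW}. Let $\Gamma_m$ be the join of $k+2$ sets of $m$ points. It has dimension $k+1$, so it embeds linearly in a chart of $\mathbb T$. Approximate $R\to\mathbb T$ by a smooth map transverse to its simplices. The preimage of $\Gamma_m$ is a polyhedron $R'$ of dimension $k+1$. Taking preimages of simplices is a chain map $C_*(\Gamma_m)\to C_*(R')$. It preserves the augmentation, because the degree is odd.

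For $i$ large in terms of $m$, use (L) to lift $R'\to P_i$ to $K$, with error in $\mathbb T$ much smaller than the distance between disjoint simplices. We obtain an augmentation preserving chain map $\gamma:C_*(\Gamma_m)\to C_*(K)$ which sends disjoint simplices to chains with disjoint supports.

Extend the map from cycles to their classes to a linear map $\lambda:C_{k+1}(K)\to H_{k+1}(K)$. Colour each top simplex $\Delta$ by $\lambda\gamma(\Delta)$. For large $m$, the product Ramsey theorem gives a monochromatic subjoin $\Gamma_3$. Its reduced homology is spanned by $(k+1)$-cycles with $2^{k+2}$ simplices each, and so is killed by $\gamma$. Hence $\gamma|\Gamma_3$ is chain homotopic to a constant map.

Let $U\in H^n_{\Z/2}(K\times K)$ be the equivariant Thom class of the diagonal. It restricts to $t^n$ at a fixed point, where $t$ generates $H^1(B\Z/2)$. Chain homotopic maps induce the same map on the equivariant cohomology of tensor squares, so $(\gamma\otimes\gamma)^*U=t^n$. On the deleted product of $\Gamma_3$ this class is zero, since there $\gamma\otimes\gamma$ avoids the diagonal. But on that deleted product $t^n$ is the mod $2$ van Kampen obstruction of $\Gamma_3$, which is nonzero by the van Kampen--Flores theorem. This completes the proof of Theorem 2.

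\section{The last term of the filtration}

We prove Theorem 3(I). For odd $m$ let $h_*$ be homology with coefficients in $\LL/m\simeq KO/m$. The space $K(A,j)$ is $h_*$-acyclic if $j\ge3$, and also if $j=2$ and $A$ is a sum of a torsion group and a rational vector space \cite{AnHo}. Hence $E_k\to E_2$ is an $h_*$-equivalence for $k\ge2$. A class of order $m$ in $H_{n+1}(E_2,K,\LL)$ is the Bockstein of a class in $h_{n+2}(E_2,K)$. So it lifts to a torsion class in $H_{n+1}(E_k,K,\LL)$. Thus $T(K)\subset F^k(K)$ for all $k$, as was noted in \cite{DFW}.

For the converse we need a class of degree two which governs all the rational cohomology of $E_2$, as the Berstein--\v Svarc class of degree one does for $B\pi$. Let $C_*=C_*(\tilde E_2;\Q)$ and $J=C_2/\partial C_3$. The projection $C_2\to J$ defines a class $u\in H^2(E_2;J)$ with local coefficients. Tensor products are taken over $\Q$, with the diagonal action of $\pi$.

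\begin{lemma}\label{universal}
If $g:Y\to E_2$ satisfies $g^*u^r=0$ in $H^{2r}(Y;J^{\otimes r})$, then $g$ is zero on rational homology in all degrees $j\ge2r$.
\end{lemma}

\begin{proof}
Put $t=\lfloor j/2\rfloor\ge r$ and $V=\pi_2(K)\otimes\Q$. We work in the derived category of $\Q\pi$-modules, where a class in $H^j(E_2;\Q)$ is a morphism $C_*\to\Q[j]$.

Let $D$ be the quotient complex $J\to C_1\to C_0$ of $C_*$. Its homology is $\Q$ in degree $0$ and $V$ in degree $2$. The diagonal gives maps
\[C_*\to D^{\otimes t}\to D^{\otimes t}/\Sigma_t .\]
The last complex has homology $\mathrm{Sym}^lV$ in degree $2l$ for $l\le t$, and no other homology. Since $\tilde E_2=K(\pi_2(K),2)$, the homology of $C_*$ is the symmetric algebra on the primitive classes $V$. For $l\le t$, the composite is multiplication by $t!/(t-l)!$ on $\mathrm{Sym}^lV$. So its fibre has no homology below degree $2t+2$. Therefore every morphism $C_*\to\Q[j]$ factors through $D^{\otimes t}$.

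In degrees below $2t$, each summand of $D^{\otimes t}$ has a factor $C_0$ or $C_1$, and so is free over $\Q\pi$. These degrees form a subcomplex with no nonzero morphism to $\Q[j]$, because $j\ge2t$. Hence our morphism factors through the quotient $J^{\otimes t}[2t]$. The composite $C_*\to J^{\otimes t}[2t]$ is $u^t$, and $g^*u^t=0$. So $g^*$ vanishes on $H^j(E_2;\Q)$.
\end{proof}

Let $y\in H^+_{n+1}(E_k,K,\LL)$. To prove $b(y)\in T(K)$ it suffices to show:
\begin{enumerate}
\item[(a)] the image of $y$ in $H_{n+1}(E_1,K,\LL)$ has odd order;
\item[(b)] the image of $y$ in $H_{n+1}(E_2,K,\LL)$ has finite order.
\end{enumerate}
Indeed, write the latter image as $y'+y''$, with $y'$ of odd order and $y''$ of $2$-power order. By (a), $b(y)$ has odd order. So $b(y'')=0$ and $b(y)=b(y')$.

\smallskip
Let $k=n$. Then $H_j(E_n,K;A)=0$ for $j\le n+1$ and all coefficients $A$. For $j\ge n+2$, relative and absolute homology agree. By \eqref{split} we need only study absolute homology in degrees $j\ge n+2$.

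Write $\tau_{\le n}$ for the truncation of a chain complex which kills homology above degree $n$. The composite
\[C_*(\tilde K;\Z)\to C_*(\tilde E_n;\Z)\to\tau_{\le n}C_*(\tilde E_n;\Z)\]
is a quasi-isomorphism. So in the derived category of $\Z\pi$-modules, the augmentation of $C_*(\tilde E_n;\Z)$ factors through $C_*(\tilde K;\Z)$. Thus $H_j(E_n;A)\to H_j(B\pi;A)$ factors through $H_j(K;A)$, which is zero for $j>n$. This proves (a).

For (b) we must show that $g:E_n\to E_2$ is zero on rational homology in degrees $j\ge n+2$ with $j\equiv n+1\pmod4$. There are three cases.

If $n$ is odd, put $2r=n+1$. For any local coefficients, $H^{n+1}(E_n)$ injects into $H^{n+1}(K)=0$. So $g^*u^r=0$, and Lemma \ref{universal} applies.

If $n$ is even and $\pi$ is finite, then $E_2$ has no rational homology in odd degrees.

If $n$ is even and $\pi$ is infinite, put $2r=n+2$. Since $\tilde K$ is not compact, $H^n(\tilde E_n)=H^n(\tilde K)=0$ for all coefficients. So $u^{r-1}$, and with it $u^r$, vanishes on $\tilde E_n$. Moreover
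\[H^{n+2}(E_n;J^{\otimes r})=\mathrm{Hom}_\pi\bigl(H_{n+2}(\tilde E_n,\tilde K;\Z),J^{\otimes r}\bigr)\]
injects into $H^{n+2}(\tilde E_n;J^{\otimes r})$. So $g^*u^r=0$, and Lemma \ref{universal} applies again.

We have shown that $F^n(K)\subset T(K)$. Hence $F^k(K)=T(K)$ for all $k\ge n$.

\smallskip
Next let $k=n-2$ and let $\pi$ have odd order. The components of $y$ in \eqref{split} vanish for $j\le n-1$ by connectivity, and for $j=n$ because $L_1=0$. The component with $j=n+1$ has zero boundary, because $y\in H^+_{n+1}$. So all components come from the absolute homology of $E_{n-2}$ in degrees $j\ge n+1$.

Now (a) holds because $B\pi$ is $\Z_{(2)}$-acyclic. For even $n$, (b) follows as before. For odd $n$, the group $H^{n-1}(\tilde E_{n-2};\Q)$ injects into $H^{n-1}(\tilde K;\Q)=0$. The algebra $H^*(\tilde E_2;\Q)$ is generated in degree two, so it maps to zero in all degrees $\ge n-1$. Taking $\pi$-invariants gives (b).

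Finally let $K=S^2\times S^{n-2}$. The sphere $S^{n-2}$ bounds a disc in $E_{n-3}$. Let $y$ be the image of the generator of $H_{n+1}(D^{n-1},S^{n-2},\LL)=L_2=\Z/2$. Then $\partial y\ne0$, since $S^{n-2}$ is a retract of $K$. So $b(y)\in F^{n-3}(K)$ has order two, and is not in $T(K)$.

\section{Cell-like maps}

We prove Theorem 3(II). Suppose that $q:M\to B$ and $p:K\to B$ are cell-like and $pf\simeq q$. Cell-like maps have the approximate lifting property in all dimensions \cite{Lac}. Lifting the homotopy, we deform $f$ so that $pf$ is arbitrarily close to $q$. An approximate lift of $p$ through $q$ is then a homotopy inverse with small homotopies. So $p$ controls $[f]$. Since $p$ is $UV^n$, \S\,5 gives $[f]\in F^n(K)=T(K)$.

For the converse let $n\ge6$. We follow the plan of \cite{DFW}, but with compacta whose squares have deficient dimension, as in Dranishnikov's construction of dimension raising maps on $6$-manifolds \cite{Dr1}. The surgery is supplied by Theorem 1. We need three results. In them $\check h_*$ is the inverse limit of $h_*$ over a polyhedral expansion, and $\dim_G$ is cohomological dimension.

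\begin{enumerate}
\item[(E)] (\cite[Theorem 7.2]{Dr2}) Let $G$ be countable and $K(G,2)$ be $h_*$-acyclic. Each reduced $h_*$-class of a finite polyhedron is the image of an $\check h_*$-class of a compactum with $\dim_G\le2$.
\item[(F)] (\cite{Lev}) A compactum $Y_0$ with $\dim_\Z Y_0\le3$ is a cell-like image of a compactum $Z_0$ such that $\dim Z_0\le3$, and $\dim_GZ_0\le2$ whenever $\dim_GY_0\le2$.
\item[(G)] (\cite{Spi}, \cite{DRS}) If $A$ is a compactum with $\dim A\le3$ and $\dim(A\times A)\le5$, then every map $A\to\mathbb R^n$, $n\ge6$, can be approximated by embeddings.
\end{enumerate}
By Bockstein theory, a compactum of dimension $\le d$ over every prime field has $\dim_\Z\le d+1$, and dimension over a field is additive for products of compacta \cite{Dr2}.

Let $x\in T(K)$. Then $x=b\beta z$ for some odd $m$, where $z\in h_{n+2}(X,K)$, $\beta$ is the Bockstein, and $X\subset E_2$ consists of $K$ and finitely many cells of dimension $\ge4$.

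\smallskip\noindent\emph{Step 1: two compacta containing $K$.} Apply (E) to $X/K$, with $G$ the direct sum of all prime fields. We obtain $Y_0\to X/K$ carrying $z$, where $Y_0$ has dimension $\le2$ over every prime field. We may arrange that the preimage of the base point is a single point $*$, by collapsing it or by adding a point.

Since $\dim_\Z Y_0\le3$, (F) gives a cell-like map $Z_0\to Y_0$. The square of $Z_0$ is finite-dimensional, and has dimension $\le4$ over every prime field. So $\dim(Z_0\times Z_0)\le5$.

Let $Z_1$ be $Z_0$ with the preimage of $*$ collapsed. Form the fibre products
\[Y=X\times_{X/K}Y_0,\qquad Z=X\times_{X/K}Z_1 .\]
Both contain $K$. We have $Y/K=Y_0$, so $z$ lifts to $\check z\in\check h_{n+2}(Y,K)$. The map $c:Z\to Y$ is cell-like and is the identity over $K$, and $U=Z\setminus K$ is an open subset of $Z_0$.

\smallskip\noindent\emph{Step 2: a retraction which is injective on $U$.} Since $\dim U\le3$, the map $Z\to X$ can be pushed off the cells of $X$, rel $K$. This gives a retraction $\rho:Z\to K$.

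Let $A,A'\subset U$ be disjoint compact sets. In the complete metric space of retractions $Z\to K$, those with $\rho(A)\cap\rho(A')=\emptyset$ form an open set. This set is also dense. To see this, cover $A$ and $A'$ by finitely many compact pieces, so small that any two whose images meet are mapped into one chart. Separate these pairs one after another by (G). Each perturbation extends to a small perturbation on $Z$ rel $K$, since $K$ is an ANR, and can be taken too small to undo the earlier ones.

By Baire's theorem we may assume, after a homotopy rel $K$, that $\rho|U$ is injective.

\smallskip\noindent\emph{Step 3: the control map.} The closed relation $(\rho\times\rho)(Z\times_YZ)$ on $K$ is now an equivalence relation. Its classes are points and the cell-like sets $\rho(c^{-1}(w))$, $w\in Y\setminus K$. The quotient map $p:K\to B$ is therefore cell-like, and there is a map $e:Y\to B$ with $ec=p\rho$ and $e|K=p$.

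Choose $P_i$ and $P_1\to B\pi$ as in \S\,4. Let $y_i\in G_i$ be the Bockstein of the image of $e_*\check z$ in $h_{n+2}(P_i,K)$. These classes are compatible.

The maps $Y\to B\to B\pi$ and $Y\to X\to B\pi$ classify two $\pi$-coverings of $Y$, each identified with $\tilde K$ over $K$. Their pullbacks to $Z$ are both isomorphic to $\rho^*\tilde K$, compatibly with these identifications. Since $c$ has connected fibres, the isomorphism descends to $Y$. So the two maps are homotopic, compatibly with the given homotopy on $K$. It follows that $b(y_i)=b\beta z=x$.

\smallskip\noindent\emph{Step 4: the second cell-like map.} By Lemmas \ref{surj} and \ref{inj} there are $\delta_r$-equivalences $f_r$ over $B$, with $\delta_r\to0$, which represent $x$ and such that $f_r$ and $f_{r+1}$ are $2^{-r}$-related. Use the resulting homeomorphisms to identify all their domains with one manifold $M$. Then $pf_r$ converges uniformly to a surjection $q:M\to B$, and the homotopies concatenate to give $pf_1\simeq q$.

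Let $O$ be a neighbourhood of a point of $B$. Choose neighbourhoods $O_3\Subset O_2\Subset O_1\Subset O$ of that point such that $p^{-1}(O_2)\to p^{-1}(O_1)$ is null-homotopic. Let $g_r$ be a controlled inverse of $f_r$. For large $r$, the inclusion $q^{-1}(O_3)\subset q^{-1}(O)$ is homotopic to $g_rf_r$, which factors through this null-homotopic map. So $q$ is cell-like and $x\in\St^{CE}(K)$. This completes the proof of Theorem 3.

\begin{remark}
The group $\St^{CE}(K)$ can be nonzero in dimension six. By \cite{Lea} there is a finite nonpositively curved cube complex $B\pi$ whose only reduced homology is $\Z/3$ in degree $7$. Let $K$ be the boundary of a regular neighbourhood of its $3$-skeleton in $\mathbb R^7$. Then $E_2\simeq B\pi$. Since $\dim K=6$, the group $H_7(B\pi,\LL)=\Z/3$ injects into $H_7(B\pi,K,\LL)$. The map $b$ is injective by \cite{BaLu}, so $\Z/3\subset\St^{CE}(K)$.
\end{remark}

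\end{document}
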